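\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.42cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
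\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\wX}{\widetilde{X}}

\title{Solid Fano varieties of infinite pliability and of high index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension at least 4 we exhibit a birationally solid Fano weighted hypersurface with uncountably many non-isomorphic Mori fibre space models. The first is $X_{28}\subset\PP(1,1,1,4,8,14)$. By the same method we show that every positive integer up to a bound doubly exponential in $n$ is the Fano index of a solid Fano $n$-fold.
\end{abstract}

\section{Introduction}

The ground field is $\C$. By a Fano variety we mean a $\Q$-factorial terminal projective variety of Picard rank $1$ with ample anticanonical class. The Minimal Model Program turns a uniruled variety into a Mori fibre space, and the birational classification asks for all the possible outputs. Two notions measure the answer (see \cite{AO,CM} and the survey \cite{DGO}).

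\begin{Def}
A Fano variety $X$ is \textit{birationally solid} if it is not birational to a Mori fibre space over a base of positive dimension. In that case its \textit{pliability} is the set of isomorphism classes of Fano varieties birational to $X$.
\end{Def}

Quasi-smooth Fano 3-fold hypersurfaces of index 1 have a single model \cite{CPR,CP}. The solid 3-folds of Corti--Mella \cite{CM} and of Okada \cite{Okada} have two or three. In these works solidity is proved by listing all the models, and it is natural to ask whether the list is always finite. Kurz and Yasinsky \cite{KY} gave a negative answer for sextic del Pezzo surfaces over suitable non-closed fields. We show that the answer is negative over $\C$ as well, starting in dimension 4.

\begin{Thm*}[= Theorem \ref{thm:pli}]
For every $n\geq 4$ there is a birationally solid Fano $n$-fold whose pliability has the cardinality of the continuum. For $n=4$ one can take
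\[
X_{28}\colon\ \big(z_1^2+q^2z_2^3+z_3^7=f\big)\subset\PP(1,1,1,14,8,4),
\]
where $q,f\in\C[x_0,x_1,x_2]$ define smooth plane curves of degrees $2$ and $28$ meeting transversally.
\end{Thm*}

The models are indexed, up to finite ambiguity, by the points of the conic $q=0$ at which $f\neq0$.

Our second result concerns the Fano index $\iota_X$. Extending work of Abban--Cheltsov--Park \cite{ACP}, Campo and Duarte Guerreiro proved that $X\subset\PP(a_0,\dots,a_N)$ is non-solid when $\lcm(a_i,a_j)<\iota_X$ for two of the weights \cite[Corollary 2.3]{CDG}. They conjectured that a high enough index forces non-solidity \cite[Conjecture 1.3]{CDG}. In a fixed dimension the index is bounded by \cite{Birkar}, so the issue is the size of the threshold. For quasi-smooth 3-fold hypersurfaces the largest index of a solid one is 3 \cite{Okada}. Let
\[
s_1=2,\quad s_{i+1}=s_1\cdots s_i+1
\]
be Sylvester's sequence $2,3,7,43,1807,\dots$. It satisfies $s_i>2^{2^{i-2}}$.

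\begin{Thm*}[= Theorem \ref{thm:index}]
Let $n\geq 6$ and let $\iota$ be a positive integer with $8\iota+2\leq s_{n-2}$. Then there is a birationally solid Fano $n$-fold $X$ with $\Cl(X)=\Z H$ and $-K_X\sim\iota H$.
\end{Thm*}

\begin{Cor}
Every positive integer $\iota$ is the index of a solid Fano variety of dimension at most $\log_2\log_2(8\iota+2)+6$. In particular, an index threshold for non-solidity grows at least doubly exponentially with the dimension.
\end{Cor}

For comparison, Wang's terminal Fano $n$-folds of large index \cite{Wang}, on which no solidity is imposed, have index of the order of $s_{n+1}$. So solidity costs only a bounded number of dimensions. Our examples have two weights equal to $1$ and $\iota$. Hence the strict inequality in the criterion of \cite{CDG} is sharp for every value of the index.

We do not run the Sarkisov Program. Our varieties are fibred over a weighted projective space by the Calabi--Yau hypersurfaces $\sum z_i^{s_i}=\text{constant}$. We write down a pluricanonical form on the general member of each pencil, or see directly that it is not uniruled. The use of Sylvester's sequence follows \cite{TW,ETW}. The criterion in Lemma \ref{lem:crit} is a form of the Noether--Fano method, and Lemma \ref{lem:est} is an inequality of Izumi type. Section \ref{sect:solid} contains these tools, and Sections \ref{sect:pli} and \ref{sect:index} prove the two theorems.

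The construction breaks down in dimension 3 (Remark \ref{rem:three}), and we do not settle that case. We propose the following.

\begin{Conj}
A solid Fano 3-fold has finite pliability.
\end{Conj}

\section{Solidity}\label{sect:solid}

Fix $k\geq3$ and put $P=s_1\cdots s_k\geq 42$. The $s_i$ are pairwise coprime, and $\sum_{i=1}^k 1/s_i=1-1/P$.

Let $\Lambda=\C[x_0,\dots,x_m]$ be graded by positive weights $a_i$, and fix a variable $x$ among the $x_i$ of weight $1$. Let $f,g\in\Lambda$ be non-zero and homogeneous. Put $g_2=g$, and $g_i=1$ for $i\neq2$. We consider
\[
R=\Lambda[z_1,\dots,z_k]\Big/\Big(\sum_{i=1}^k g_iz_i^{s_i}-f\Big),\qquad X=\Proj R,
\]
where the $z_i$ have positive integer weights $b_i$ making the equation homogeneous. Let $n=\dim X$ and $\iota=\sum a_i+\sum b_i-\deg f$. We assume that $\iota>0$ and that
\begin{equation}\label{eq:hyp}
\Spec R \text{ is regular in codimension } 3, \text{ and } \C^* \text{ acts on it freely in codimension }1.
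\end{equation}
Then $R$ is factorial by \cite[XI, Corollaire 3.14]{SGA2}. Hence $\Cl(X)$ is freely generated by $H=\mathcal O_X(1)$, and $-K_X\sim\iota H$. The canonical module of $R$ is generated by the following form of degree $\iota$:
\[
\Omega=\frac{d\mathbf x\wedge dz_2\wedge\dots\wedge dz_k}{2z_1},\qquad d\mathbf x=dx_0\wedge\dots\wedge dx_m.
\]

Each homogeneous $\psi\in R\setminus 0$ is uniquely $\psi=\sum h_\alpha z^\alpha$, with $h_\alpha\in\Lambda$ and $\alpha_1\leq1$. We call the $h_\alpha$ its \textit{coefficients}. Let $\delta(\psi)$ be the largest value of $\sum\alpha_ib_i$ with $h_\alpha\neq0$. A coefficient $h\neq0$ attaining it is \textit{leading}, and then $\deg h=\deg\psi-\delta(\psi)$.

\subsection{Valuations}

Let $E$ be a prime divisor over $X$. We extend $\ord_E$ to $\Frac R=\C(X)(x)$ by
\[
v\Big(\sum\varphi_jx^j\Big)=\min_j(\ord_E\varphi_j+j\theta),
\]
where $\theta\in\Q$ is determined by the condition $\min_i v(x_i)=0$. Thus $v\geq0$ on $\Lambda$, but the $v(z_i)$ may be negative.

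The valuation $v$ is a multiple of a divisorial one. We extend it to differential forms by using the lattice spanned over its valuation ring by the forms $d\varphi/\varphi$. This lattice is the module of forms with logarithmic poles along the corresponding divisor. Then
\begin{equation}\label{eq:forms}
v(d\varphi)\geq v(\varphi),\qquad v(\omega\wedge\omega')\geq v(\omega)+v(\omega'),
\end{equation}
and $v(\omega)\in\theta\deg\omega+\Z$ for every homogeneous function or form $\omega$. Put
\[
A=A(E)=v(\Omega),\qquad B=v(d\mathbf x).
\]
If $t_1,\dots,t_r\in\Lambda$ belong to a system of \'etale coordinates at the centre of $v$ on $\Spec\Lambda$, then \eqref{eq:forms} gives $B\geq\sum v(t_i)$. Hence $B\geq0$, with equality exactly when $v$ is trivial on $\Lambda$. If $\theta\in\Z$, then $B$ is at least the codimension of that centre.

For $\varphi$ homogeneous of degree $\iota$, write $\Omega/\varphi=\omega_\varphi\wedge dx/x$, where $\omega_\varphi$ is a rational $n$-form on $X$. Then
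\begin{equation}\label{eq:ord}
\ord_E\omega_\varphi=A-1-v(\varphi).
\end{equation}
Applying this to a local generator of a multiple of $K_X$, we find the discrepancy of $E$:
\begin{equation}\label{eq:discr}
a(E,X)=A-1+\iota\theta',\qquad \theta'=\max\{0,-v(z_1)/b_1,\dots,-v(z_k)/b_k\}.
\end{equation}
Note that $\theta'>0$ exactly when the centre of $E$ lies in $Z=(x_0=\dots=x_m=0)\subset X$.

By a \textit{pencil} we mean a resolution $\pi\colon\wX\to X$ together with a morphism $\wX\to\PP^1$ with connected fibres. We write $D$ for a general fibre, and $\psi\in R$ for the irreducible equation of $\pi(D)$.

\begin{Lem}\label{lem:crit}
Suppose that $X$ is terminal.
\begin{enumerate}
\item If $D$ is non-uniruled for every pencil, then $X$ is solid.
\item Let $\lambda\in\Q_{>0}$, and let $\gamma$ be a product of non-negative rational powers of non-zero homogeneous elements of $R$, of degree $\lambda\deg\psi-\iota$. Suppose that
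\[
A-1+v(\gamma)\geq\lambda v(\psi)\quad\text{for every $\pi$-exceptional divisor }E.
\]
Then $D$ has a non-zero pluricanonical form, so it is not uniruled.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $X$ is birational to a Mori fibre space over a positive-dimensional base. Take a non-constant rational function on the base, and the Stein factorisation of the induced map from a resolution of $X$. Since $H^1(\wX,\mathcal O_{\wX})=0$, this is a pencil. Its general fibre is covered by Fano varieties, so it is uniruled. This proves (1).

For (2), a power of $\gamma\Omega/\psi^\lambda$ defines a rational pluricanonical form on $\wX$. By \eqref{eq:ord} it has no pole other than $D$. Since $\mathcal O_D(D)$ is trivial, the part of its divisor away from $D$ restricts to an effective pluricanonical divisor on $D$.
\end{proof}

\subsection{Orders of vanishing}

To apply Lemma \ref{lem:crit} we compare $v(\psi)$ with the value of a leading coefficient. Define
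\[
\tau=\min_i v(g_iz_i^{s_i}),\qquad u_i=\frac{\tau-v(g_i)}{s_i},\qquad \tau^+=\max\{\tau,0\}.
\]
Then $\tau\leq v(f)$ and $u_i\leq v(z_i)$. Define $\rho$ and $e$ by
\begin{equation}\label{eq:A}
A=B-\frac{v(g)}3-\frac\tau P+\rho,\qquad \rho=e+\sum_i\big(v(z_i)-u_i\big).
\end{equation}
Equivalently, $e=A+\tau-B-\sum v(z_i)$. Choose $j$ with $v(z_j)=u_j$. For $i\neq j$, let $\partial_i$ be the partial derivatives of $\Frac R$ over $\Frac\Lambda$ with respect to the transcendence basis $(z_i)_{i\neq j}$.

\begin{Lem}\label{lem:der}
The number $e$ is a non-negative integer. For $\varphi\in\Frac R$ and $i\neq j$,
\[
v(\partial_i\varphi)\geq v(\varphi)-v(z_i)-e\geq v(\varphi)-u_i-\rho.
\]
\end{Lem}

\begin{proof}
The form $\eta=d\mathbf x\wedge\bigwedge_{l\neq j}dz_l$ equals $\pm s_jg_jz_j^{s_j-1}\Omega$. So $v(\eta)=A+\tau-v(z_j)$. Now apply \eqref{eq:forms} to
\[
d\mathbf x\wedge d\varphi\wedge\bigwedge_{l\neq i,j}dz_l=\pm(\partial_i\varphi)\,\eta.
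\]
This gives the first inequality, and the second follows from \eqref{eq:A}. Taking $\varphi=z_i$ gives $e\geq0$. Finally, $e\equiv\theta(\iota+\deg f-\sum a_i-\sum b_i)=0$ modulo $\Z$.
\end{proof}

\begin{Lem}\label{lem:est}
Let $h$ be a leading coefficient of $\psi$. Put $\delta=\delta(\psi)$, $b=\min b_i$ and $d'=\min s_ib_i$. Then
\[
v(\psi)\leq v(h)+\delta\Big(\frac{2\rho}{b}+\frac{\tau^+}{d'}\Big).
\]
If $v$ is trivial on $\Lambda$ and $\tau=0$, then $\psi$ has multiplicity at most $2\delta/b$ along the centre of $E$.
\end{Lem}

\begin{proof}
Put $\mu_0=\min_\alpha\big(v(h_\alpha)+\sum\alpha_iu_i\big)$. Since $u_i\leq b_i\tau^+/d'$, we have $\mu_0\leq v(h)+\delta\tau^+/d'$.

Adjoin an indeterminate $t$ and a sufficiently divisible root of it. Give $v$ the Gauss extension with $v(t)=1$, and put $\partial_it=0$. Lemma \ref{lem:der} remains valid. Let $O$ be the valuation ring of $v$ on the field generated by $\Lambda$ and the root of $t$. The elements $\zeta_i=t^{-u_i}z_i$ have non-negative value, and satisfy
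\[
\sum g_i'\zeta_i^{s_i}=f',\qquad g_i'\in O^*,\quad f'\in O.
\]
Let $Y$ be the special fibre of this hypersurface over $O$, and let $\xi\in Y$ be the centre of $v$. Since $\zeta_j(\xi)\neq0$, the hypersurface is smooth over $O$ at $\xi$, with \'etale coordinates $(\zeta_i)_{i\neq j}$. The corresponding derivations are the $t^{u_i}\partial_i$, and each lowers $v$ by at most $\rho$.

The polynomial $\psi'=t^{-\mu_0}\psi$ in the $\zeta_i$ has coefficients in $O$, and its reduction $\bar\psi$ is non-zero on $Y$. Let $\mu$ be the multiplicity of $\bar\psi$ at a geometric point over $\xi$. Some derivative of $\psi'$ of order $\mu$ is a unit at $\xi$. Therefore $v(\psi)-\mu_0=v(\psi')\leq\mu\rho$. Both assertions will follow from the bound $\mu\leq2\delta/b$.

Write $Y$ as $\zeta_1^2=\Phi(\zeta_2,\dots,\zeta_k)$ and write $\bar\psi=p+r\zeta_1$. The polynomial $\Phi$ has degree 3 in $\zeta_2$, so it is not a square, and the norm $\nu=p^2-r^2\Phi$ is non-zero. As $s_ib_i\leq2b_1$, the norm has degree at most $2\delta$ for the weights $b_i$. So its ordinary degree, and hence its multiplicity at any point of $\mathbb A^{k-1}$, is at most $2\delta/b$.

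If $\zeta_1(\xi)\neq0$, the projection $Y\to\mathbb A^{k-1}$ is \'etale at $\xi$, and the bound follows. If $\zeta_1(\xi)=0$, the involution fixes $\xi$, so $\nu$ has multiplicity $2\mu$ on $Y$. The branch divisor is smooth there, so pulling back at most doubles the multiplicity of $\nu$. Again $\mu\leq 2\delta/b$.
\end{proof}

When $A$ is small we need an estimate with no error term.

\begin{Lem}\label{lem:exact}
Suppose that $e=0$, that $v(z_i)\leq0$ for all $i$, and that $v(z_i)=u_i$ for at least two indices $i$. Then $v(\psi)\leq v(h)$ for every coefficient $h$ of $\psi$.
\end{Lem}

\begin{proof}
Call the two indices $j$ and $l$, with $j\neq2$. By Lemma \ref{lem:der} the operators $z_i\partial_i$, for $i\neq j$, do not lower $v$. Polynomials in these operators isolate the individual monomials of an element of $\Lambda[z_i:i\neq j]$. Hence the initial forms $\bar z_i$, for $i\neq j$, are algebraically independent over $\gr_v\Lambda$.

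The initial form of the equation of $X$ reads $\bar z_j^{\,s_j}=\bar a$. Here $\bar a\in(\gr_v\Lambda)[\bar z_i:i\neq j]$ has degree $s_l$ in $\bar z_l$. Since $s_l$ is coprime to $s_j$, the polynomial $T^{s_j}-\bar a$ is irreducible over the fraction field of that ring.

Expand $\psi=\sum h'_\beta z^\beta$ in the $\Lambda$-basis of $R$ given by $\beta_j<s_j$. We have shown that no cancellation occurs, so
\[
v(\psi)=\min v(h'_\beta z^\beta)\leq\min v(h'_\beta).
\]
The $h'_\beta$ generate the same ideal of $\Lambda$ as the $h_\alpha$, so the last minimum equals $\min v(h_\alpha)$.
\end{proof}

\section{Case Study: Infinite Pliability}\label{sect:pli}

\subsection{Construction}

Let $n\geq4$, $k=n-1$ and $d=2P/3$. Since $s_i\equiv1\pmod 3$ for $i\geq3$, we have $d\equiv1\pmod3$. Give $x_0,x_1,x_2$ weight 1. Let $C=(q=0)$ and $G=(f=0)$ be smooth plane curves of degrees $2$ and $d$ meeting transversally. Take $g=q^2$, that is,
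\begin{equation}\label{eq:X}
X\colon\ \big(z_1^2+q^2z_2^3+z_3^7+\dots+z_k^{s_k}=f\big)\subset\PP\Big(1,1,1,\frac d2,\frac{d-4}3,\frac d{s_3},\dots,\frac d{s_k}\Big).
\end{equation}
The weights add up to $d+1$, so $\iota=1$. In Lemma \ref{lem:est} we have $b\geq4$ and $d'=d-4\geq24$.

\begin{Thm}\label{thm:pli}
The hypersurface \eqref{eq:X} is a solid Fano $n$-fold. For each $p\in C\setminus G$ there is a Fano variety $X_p$ birational to $X$, and each isomorphism class occurs among the $X_p$ for only finitely many $p$.
\end{Thm}

The singular locus of $\Spec R$ is the $z_2$-axis. Non-trivial stabilisers occur only over $Z$, which has codimension 3 in $X$. So \eqref{eq:hyp} holds, and $X\setminus Z$ is smooth.

All the valuations $v$ are now $\Z$-valued. If $v$ is non-trivial on $\Lambda$, then $B\geq1$, and $B\geq v(q)+v(f)$ by transversality. In that case
\begin{equation}\label{eq:B3}
A-\rho=B-\frac23v(q)-\frac\tau P\geq\frac B3.
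\end{equation}
If $v$ is trivial on $\Lambda$, then $\tau\leq0$ and $A-\rho=-\tau/P$. Thus $A-\rho>0$ whenever the centre of $E$ lies in $Z$. By \eqref{eq:discr} and the smoothness of $X\setminus Z$, we conclude that $A\geq1$ for every $E$, and that $X$ is terminal.

Let $K=\C(\PP^2)\subset\C(X)$. Over $\overline K$, the substitution $z_i=(f/g_i)^{1/s_i}\zeta_i$ identifies the generic fibre of $X\setminus Z\to\PP^2$ with $U=(\sum\zeta_i^{s_i}=1)$. Here $f$ and $q$ are dehomogenised by a linear form. The relative form $dz_2\wedge\dots\wedge dz_k/z_1$ becomes
\begin{equation}\label{eq:rel}
f^{-1/P}q^{-2/3}\,\omega_0,\qquad\omega_0=d\zeta_2\wedge\dots\wedge d\zeta_k/\zeta_1.
\end{equation}
Since $A\geq1$ for all divisors dominating $\PP^2$, the form $\omega_0$ is regular on a smooth projective model of $U$. On the other hand, $U$ is open in a normal hypersurface of degree $P$ in $\PP(1,P/s_1,\dots,P/s_k)$, which has trivial canonical class. So $U$ has geometric genus exactly 1.

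\subsection{Pencils}

Given a pencil on $X$, either $\psi\notin\Lambda$ for the general member, or the pencil is pulled back from $\PP^2$.

\paragraph{Case I: $\psi\notin\Lambda$.}

\begin{Lem}\label{lem:hor}
In this case $D$ has Kodaira dimension at least $1$.
\end{Lem}

\begin{proof}
Let $\delta=\delta(\psi)>0$, let $h$ be a leading coefficient, and put $\varepsilon=1/(2P)$. We claim that every $E$ exceptional over $X$ satisfies
\begin{equation}\label{eq:claim}
\frac{v(\psi)-v(h)}\delta\leq(1-\varepsilon)(A-1).
\end{equation}

Suppose first that $A=1$. Then the centre of $E$ lies in $Z$, so some $v(z_i)$ is negative and $\rho<A=1$. It follows that $e=0$ and $v(z_i)<u_i+1$ for all $i$.

If $\tau>0$, the negative value must be $v(z_2)$. This forces $v(q)\geq1$, and also $v(f)\geq\tau\geq1$. Then
\[
A\geq\tfrac13v(q)+(1-\tfrac1P)v(f)>1,
\]
which is absurd. So $\tau\leq0$. Hence $u_i\leq0$, and therefore $v(z_i)\leq0$, for all $i$. If $\tau<0$, then $\tau<v(f)$, and the minimum defining $\tau$ is attained twice. If $\tau=0$, it is attained at $i=1$ and $i=3$. In both cases Lemma \ref{lem:exact} gives \eqref{eq:claim}.

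Now suppose that $A\geq2$. By Lemma \ref{lem:est}, the left side of \eqref{eq:claim} is at most $\rho/2+\tau^+/24$.
\begin{itemize}
\item If $v$ is non-trivial on $\Lambda$, then $\tau^+\leq B$. By \eqref{eq:B3} the bound is at most $A/2-B/8\leq A/2-\varepsilon$.
\item If $v$ is trivial on $\Lambda$ and $\tau<0$, the bound is again at most $A/2-\varepsilon$.
\item If $v$ is trivial on $\Lambda$, $\tau=0$ and $A\geq3$, the bound is $A/2\leq\frac34(A-1)$.
\end{itemize}
Each of these implies \eqref{eq:claim}. In the remaining case $v$ is trivial on $\Lambda$, $\tau=0$ and $A=2$. Then $E$ has discrepancy 1 over the smooth variety $X\setminus Z$, so it is obtained by blowing up a subvariety of codimension 2. Thus $v(\psi)$ is the multiplicity of $\psi$ along the centre, which is at most $\delta/2$ by Lemma \ref{lem:est}. The claim is proved.

Put $\lambda=(1+\varepsilon)/\delta$. By \eqref{eq:claim}, Lemma \ref{lem:crit}(2) applies to $\gamma=h^\lambda\ell^{\varepsilon}$ for every linear form $\ell\in\Lambda$. For general $\ell$ and $\ell'$, the ratio of the two resulting forms on $D$ is a power of $\ell/\ell'$. This is non-constant on $D$, because the fibres of $X\setminus Z\to\PP^2$ have codimension 2.
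\end{proof}

\paragraph{Case II: $\psi\in\Lambda$.}

\begin{Lem}\label{lem:vert}
In this case $D$ is not uniruled.
\end{Lem}

\begin{proof}
Let $S\to\PP^2$ be a log resolution of $C+G$ on which the pencil of plane curves is free. Let $\Gamma\subset S$ be a general member, and let $\nu$ be its degree in $\PP^2$. The general fibre of $D\dashrightarrow\Gamma$ is birational to $U$, which is not uniruled. So we may assume that $\Gamma\simeq\PP^1$.

For $\xi\in\Gamma$, let $m_\xi$ and $n_\xi$ be the orders of $q$ and $f$ at $\xi$. Then $\sum m_\xi=2\nu$ and $\sum n_\xi=d\nu$. Writing $\{\cdot\}$ for the fractional part, put
\[
N_\Gamma=\sum_\xi\Big\{\frac{2m_\xi}3+\frac{n_\xi}P\Big\}.
\]
This is an integer, since the sum without the braces is $2\nu$. We show that $N_\Gamma\geq2$. If $\nu=1$, then $\Gamma$ is a general line through a point. It is transversal to both $C$ and $G$, so $N_\Gamma=2$.

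Let $\nu\geq2$. The curve $\Gamma$ meets the exceptional curves and the strict transform of $G$ transversally, at general points. Along each of these curves, the order of $f$ is at most the log discrepancy over $\PP^2$. Since $K_S\cdot\Gamma=-2$, we get
\[
\sum_{n_\xi>0}(n_\xi-1)\leq3\nu-2.
\]
A point with $n_\xi<P/3$ contributes at least $n_\xi/P$ to $N_\Gamma$. The other points have $n_\xi\geq14$, so the sum of their $n_\xi$ is at most $\frac{14}{13}(3\nu-2)$. As $P\geq42$,
\[
N_\Gamma\geq\frac{2\nu}3-\frac{3\nu-2}{39}=\frac{23\nu+2}{39}>1.
\]

Let $T$ be the $\Q$-divisor on $\Gamma$ of the dehomogenised function $f^{1/P}q^{2/3}$. It has degree zero, and $\deg(K_\Gamma-\lfloor T\rfloor)=N_\Gamma-2\geq0$. So there is a non-zero rational 1-form $\eta$ with $\operatorname{div}\eta\geq\lfloor T\rfloor$. The form $f^{-1/P}q^{-2/3}\eta$ has order greater than $-1$ everywhere. It is therefore regular on a finite cover $\Gamma'\to\Gamma$ on which these roots exist.

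By \eqref{eq:rel}, the rational top form $\eta\wedge dz_2\wedge\dots\wedge dz_k/z_1$ on $D$ pulls back, under the generically finite map $\Gamma'\times U\dashrightarrow D$, to a form that is regular on smooth projective models. Hence it is regular on $D$, and $D$ is not uniruled.
\end{proof}

By Lemmas \ref{lem:crit}, \ref{lem:hor} and \ref{lem:vert}, the variety $X$ is solid.

\subsection{Birational models}

The preimage in $X$ of a line in $\PP^2$ is a prime divisor. For $p\in C\setminus G$, let $D_p$ be the preimage of the tangent line to $C$ at $p$.

\begin{Lem}\label{lem:model}
There is a birational map $\varphi_p\colon X\dashrightarrow X_p$ to a Fano variety that contracts $D_p$.
\end{Lem}

\begin{proof}
Choose coordinates with $q=x_0x_2-x_1^2$ and $p=(1:0:0)$, so that $D_p=(x_2=0)$. Consider the net $\mathcal M=\langle x_2^2,x_1x_2,q\rangle$, and let $v(\mathcal M)$ be the minimum of $v$ on it.

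\emph{Step 1.} Every $E$ satisfies
\begin{equation}\label{eq:net}
A-1+v(x_2)\geq v(\mathcal M).
\end{equation}
If $v(x_1)=0$ or $v(x_2)=0$, this follows from $A\geq1$. Otherwise $v$ is centred over $p$, so $v(f)=0$ and $B\geq v(x_1)+v(q)$. Then $A\geq v(x_1)+v(q)/3>v(x_1)$, and hence $A-1+v(x_2)\geq v(x_1x_2)$.

\emph{Step 2.} Let $w$ be the monomial valuation on $\Lambda[x_0^{-1}]=\C[x_0^{\pm1},x_1,q]$ that gives $x_0,x_1,q$ the values $0,1,3$. Then $w(x_2)=2$. Define
\[
v_p\Big(\sum h_\alpha z^\alpha\Big)=\min_\alpha\big(w(h_\alpha)-2\alpha_2\big).
\]
The initial form of the equation of $X$ is $\sum g_iz_i^{s_i}-f(1,0,0)x_0^d$, which is irreducible. So $v_p$ is a valuation. It is monomial in $x_0,x_1,q,z_2,\dots,z_k$, and it is the valuation attached to a divisor $E_p$ over $X$. We have $A(E_p)=1+3-2=2$ and $v_p(\mathcal M)=3$.

Let $h\in\Lambda$ be a form not divisible by $x_2$. Restrict it to the line $(1:t:0)$, on which $q=-t^2$. A monomial $x_1^iq^j$ vanishes there to order $i+2j\geq\frac23(i+3j)$, so $\deg h\geq\frac23w(h)$. Consequently,
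\begin{equation}\label{eq:slope}
v_p(\psi)\leq\tfrac32\deg\psi\quad\text{for every homogeneous $\psi\in R$ not divisible by $x_2$.}
\end{equation}

\emph{Step 3.} Let $\wX\to X$ be a resolution that contains $E_p$ and on which the mobile part of $\mathcal M$ is free. Let $M$ be a general member of this free system, with equation $\mu\in\mathcal M$. By \eqref{eq:net}, applied to the form $x_2\Omega/\mu$, the divisor $K_{\wX}+M$ is linearly equivalent to an effective one.

Let $L$ be a general very ample divisor on $\wX$, whose image in $X$ has equation $\chi\in R$. For rational $\varepsilon>0$, put $L_\varepsilon=M+\varepsilon L$. Then $L_\varepsilon$ is ample and $K_{\wX}+L_\varepsilon$ is big.

An effective divisor $\Delta\sim_\Q K_{\wX}+L_\varepsilon$ is the sum of $L_\varepsilon$ and the divisor of a form $\psi^{1/N}\Omega/(\mu\chi^\varepsilon)$. Here $\psi\in R$ has degree $N(1+\varepsilon\deg\chi)$. The coefficient of $E_p$ in $\Delta$ is $v_p(\psi)/N-2-\varepsilon v_p(\chi)$, and it is non-negative. Thus
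\[
\frac{v_p(\psi)}{\deg\psi}\geq\frac{2+\varepsilon v_p(\chi)}{1+\varepsilon\deg\chi}.
\]
Fix $\varepsilon$ so small that the right side exceeds $3/2$. Then $x_2$ divides $\psi$ by \eqref{eq:slope}. So $D_p$ lies in the stable base locus of $K_{\wX}+L_\varepsilon$.

\emph{Step 4.} Run a $K_{\wX}$-MMP with scaling of $L_\varepsilon$. By \cite[Corollary 1.3.3]{BCHM} it ends with a Mori fibre space $X_p$, which is a Fano variety because $X$ is solid.

Since $K_{\wX}+L_\varepsilon$ is big, the program passes through a model on which this divisor is nef, and all earlier steps are non-positive for it. On that model the divisor is semi-ample, by the base point free theorem. Hence every prime divisor in its stable base locus on $\wX$ has been contracted, and in particular $D_p$.
\end{proof}

\subsection{Wrapping up: the models are distinct}

\begin{Lem}\label{lem:bir}
The group $\Bir(X)$ preserves $K$ and acts on it through a finite group. An element acting trivially on $K$ fixes each valuation $\ord_{D_p}$.
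\end{Lem}

\begin{proof}
Let $\sigma\in\Bir(X)$. The preimage of a general line is normal with trivial canonical class, so its Kodaira dimension is at most $0$. By Lemma \ref{lem:hor}, $\sigma$ takes the pullback of a general pencil of lines to a pencil pulled back from $\PP^2$. Hence $\sigma$ preserves $K$.

The generic fibre over $K$ has geometric genus 1. So $\sigma$ multiplies the form $\omega_\ell$ of \eqref{eq:ord}, for a linear form $\ell$, by an element of $K^*$.

For a curve $\Gamma\subset\PP^2$, consider the divisors $E$ with $\ord_E|_K=r\cdot\ord_\Gamma$ for some integer $r\geq1$. Let $c(\Gamma)$ be the infimum of $A(E)/r$ over all of them. Suppose that $\sigma$ takes $\ord_\Gamma$ to $\ord_{\Gamma'}$. By \eqref{eq:ord}, it then changes all the numbers $A(E)/r$ by one and the same integer. So $c(\Gamma')-c(\Gamma)\in\Z$.

If $\Gamma\neq C,G$, then $B\geq r$, $v(q)=0$ and $\tau\leq0$. So $A\geq r$, and the preimage of $\Gamma$ shows that $c(\Gamma)=1$. If $\Gamma=G$, then $B\geq v(f)=r$, so $A\geq r(1-1/P)$. Equality holds, with $r=P$, for the weighted blowup of $(z_1=\dots=z_k=0)$ with weights $P/s_i$. Thus $c(G)\notin\Z$.

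As $G$ is irrational, $\sigma$ takes $\ord_G$ to the valuation of an irrational curve in $\PP^2$. By the above, this curve is $G$. Let $\bar\sigma$ be the induced Cremona transformation, and let $S$ be a smooth surface resolving it, with strict transform $\widetilde G$ of $G$. Since $G$ is smooth, both morphisms $S\to\PP^2$ identify $H^0(S,K_S+\widetilde G)$ with $H^0(\PP^2,\mathcal O(d-3))$. So $\bar\sigma$ is linear. Only finitely many linear transformations preserve $G$.

Finally, let $\Gamma$ be the tangent line at $p$. If $\ord_E|_K=\ord_\Gamma$ and $A(E)=1$, then $\tau=0$. So the centre of $E$ is not in $Z$, and $a(E,X)=0$. Therefore $D_p$ is the only divisor with $r=1$ that minimises $A$. Hence it is fixed by every $\sigma$ acting trivially on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pli}]
Suppose that infinitely many of the $X_p$ are isomorphic, and identify them with a single variety. The corresponding maps $\varphi_p$ differ by elements of $\Bir(X)$. By Lemma \ref{lem:bir}, we may pass to an infinite subset on which all the maps $\varphi_{p'}^{-1}\circ\varphi_p$ act trivially on $K$. These maps fix $\ord_{D_p}$. So for a fixed $p'$ in the subset, $\varphi_{p'}$ contracts $D_p$ for every $p$ in the subset. This is impossible, since a birational map contracts only finitely many divisors.
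\end{proof}

\begin{Rem}\label{rem:three}
For $n=3$ the recipe gives $d=4$, and $z_2$ has weight $0$. The equation $z_1^2+q^2z_2^3=f$ then defines a pencil of del Pezzo surfaces of degree 2 with parameter $z_2$. So the resulting 3-fold is not solid.
\end{Rem}

\section{Case Study: High Fano Index}\label{sect:index}

\subsection{Construction}

Let $n\geq6$ and $k=n-2$, and let $\iota\geq1$ satisfy $8\iota+2\leq s_k$. Give $x_0,x_1,x_2,x_3$ the pairwise coprime weights
\[
(a_0,a_1,a_2,a_3)=(\iota,\ 1,\ 8\iota-1,\ 8\iota+1),
\]
and take $x=x_1$. Put
\[
c=8\iota+1,\qquad N=a_1+a_2+a_3=16\iota+1,\qquad Q=s_k-1\geq42.
\]
Then $P=Q(Q+1)$. As $c\leq Q$, with $c$ odd and $Q$ even, we have $c(c+1)<P$. Let $f\in\Lambda$ be general of degree $NP$, take $g=1$, and consider
\begin{equation}\label{eq:X2}
X\colon\ \big(z_1^2+z_2^3+\dots+z_k^{s_k}=f\big)\subset\PP\Big(\iota,1,8\iota-1,8\iota+1,\frac{NP}{s_1},\dots,\frac{NP}{s_k}\Big).
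\end{equation}
The weights add up to $NP+\iota$.

\begin{Thm}\label{thm:index}
The hypersurface \eqref{eq:X2} is a solid Fano $n$-fold with $\Cl(X)=\Z H$ and $-K_X\sim\iota H$.
\end{Thm}

Let $\Sigma\subset\mathbb A^4$ be the union of the $x_0$-, $x_2$- and $x_3$-axes. Since $NP\geq c^2$, the monomials of degree $NP$ have no common zero outside $\Sigma$. By Bertini's theorem, both $f$ and $f|_{x_0=0}$ define smooth hypersurfaces outside $\Sigma$. So \eqref{eq:hyp} holds, and $X$ is smooth at the points lying over $\mathbb A^4\setminus\Sigma$.

For a divisor $E$ over $X$, put
\[
e_0=B-\sum_{i=0}^3v(x_i),\qquad B'=B-v(x_0),\qquad A'=A-v(x_0).
\]
Then $e_0\in\Z_{\geq0}$, $A'\in\Z$ and $B'=v(x_1)+v(x_2)+v(x_3)+e_0$. Applying \eqref{eq:forms} to $d\varphi\wedge\bigwedge_{l\neq i}dx_l$, we get
\begin{equation}\label{eq:dx}
v(\partial\varphi/\partial x_i)\geq v(\varphi)-v(x_i)-e_0\qquad(\varphi\in\Lambda).
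\end{equation}
For $i\neq0$ the loss is at most $B'$.

At each point of $\mathbb A^4\setminus0$, some derivative of $f$ in $x_1,x_2,x_3$ of order at most $c$ is non-zero. Outside $\Sigma$ this follows from the smoothness above and Euler's formula. On the $x_j$-axis it holds because $f$ contains a monomial $x_j^\alpha x_1^\beta$ with $\beta<a_j$. Hence \eqref{eq:dx} and \eqref{eq:A} give
\begin{equation}\label{eq:Aprime}
\tau^+\leq v(f)\leq cB',\qquad A'=B'-\frac\tau P+\rho\geq\Big(1-\frac cP\Big)B'+\rho.
\end{equation}
Since $c/P\leq1/(Q+1)$, it follows that $B'\leq\frac{Q+1}QA'$.

Some $v(x_j)$ is zero, so $v$ takes values in $\frac1{a_j}\Z$. In particular, every positive value of $v$ is at least $1/c$. As $(1-c/P)(1+1/c)>1$, we deduce that
\begin{equation}\label{eq:Bone}
A'=1\ \Longrightarrow\ B'\leq1.
\end{equation}

\begin{Lem}\label{lem:term}
Let $E$ be exceptional over $X$. Then $A'\geq1$ and $a(E,X)>0$. If $A'=1$ and $v(x_0)=v(x_1)=0$, then $v$ is trivial on $\Lambda$ and the hypotheses of Lemma \ref{lem:exact} hold.
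\end{Lem}

\begin{proof}
If $B'>0$ or $\tau<0$, then $A'>0$ by \eqref{eq:Aprime}. Otherwise $v(x_1)=0$ and $\tau=0$. Then $X$ and the divisor $S=(x_0=0)$ are smooth at the centre of $E$. The number $A'$ is the log discrepancy of $E$ for the pair $(X,S)$, so it is at least 1.

By \eqref{eq:discr}, $a(E,X)=A'-1+v(x_0)+\iota\theta'$. Suppose that this vanishes. Then $A'=1$ and $v(x_0)=\theta'=0$, so $\iota\theta\in\Z$. Hence $v(x_1),v(x_2),v(x_3)$ are congruent to $\theta,-\theta,\theta$ modulo $\Z$. If $\theta\notin\Z$, their sum exceeds 1, contradicting \eqref{eq:Bone}. If $\theta\in\Z$, then $B=B'\leq1$ shows that the centre of $v$ on $\mathbb A^4$ has codimension at most 1. Then $X$ is smooth at the centre of $E$, and $a(E,X)\geq1$, again a contradiction.

Finally, let $A'=1$ and $v(x_0)=v(x_1)=0$. Then $v$ is $\Z$-valued. Since $a(E,X)>0$, we have $\theta'>0$, that is, $\tau<0$. Now \eqref{eq:Aprime} gives $B=B'=0$ and $\rho<1$. So $e=0$ and $v(z_i)<u_i+1<1$ for all $i$. As $\tau<v(f)$, the minimum defining $\tau$ is attained twice.
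\end{proof}

\subsection{Pencils}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The variety $X$ is terminal by Lemma \ref{lem:term}. It remains to verify Lemma \ref{lem:crit}(2) for every pencil.

In the first two cases below we choose $\delta>0$ and $h\in\Lambda$ of degree $\deg\psi-\delta$. We then take $\lambda=3\iota/\delta$ and $\gamma=h^\lambda x_0x_1^\iota$. The inequality to be checked, for $E$ exceptional over $X$, is
\begin{equation}\label{eq:goal}
\lambda\big(v(\psi)-v(h)\big)\leq A'-1+2v(x_0)+\iota v(x_1).
\end{equation}

\paragraph{Case I: $\psi\notin\Lambda$.} Let $\delta=\delta(\psi)$ and let $h$ be a leading coefficient. In Lemma \ref{lem:est} we have $b=NQ$ and $d'=NP$. By \eqref{eq:Aprime}, the left side of \eqref{eq:goal} is at most
\[
\frac{3\iota}N\Big(\frac{2\rho}Q+\frac{cB'}P\Big)\leq\frac3{16}\cdot\frac{3A'}Q<\frac{A'}Q.
\]
This proves \eqref{eq:goal} if $A'\geq2$. It also proves it if $A'=1$ and one of $v(x_0),v(x_1)$ is positive, because that value is at least $1/c\geq1/Q$. In the remaining case $v(\psi)\leq v(h)$, by Lemmas \ref{lem:term} and \ref{lem:exact}.

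\paragraph{Case II: $\psi\in\Lambda\setminus\C[x_0,x_1]$.} Let $\delta$ be the weighted degree of $\psi$ in $x_2,x_3$. Let $h\in\C[x_0,x_1]$ be the non-zero coefficient of a monomial $x_2^\alpha x_3^\beta$ of degree $\delta$. Differentiating $\psi$ exactly $\alpha$ times in $x_2$ and $\beta$ times in $x_3$ gives $\alpha!\,\beta!\,h$. By \eqref{eq:dx},
\begin{equation}\label{eq:two}
\lambda\big(v(\psi)-v(h)\big)\leq3\iota\max_{i=2,3}\frac{v(x_i)+e_0}{a_i}\leq\frac37B'.
\end{equation}
If $A'\geq2$, then $\frac37B'\leq\frac37\cdot\frac{43}{42}A'\leq A'-1$, as required.

Let $A'=1$, so that $B'\leq1$ by \eqref{eq:Bone}. By \eqref{eq:two} we may assume that $\iota v(x_1)<1$ and $v(x_0)<1$. Recall that $v(x_1)=\theta$.
\begin{itemize}
\item If $\theta=0$, then $v(x_0)=0$. By Lemma \ref{lem:term}, $v$ is trivial on $\Lambda$, and both sides of \eqref{eq:goal} vanish.
\item If $\theta>0$, then $B'\leq1$ gives $e_0=0$ and $v(x_2),v(x_3)<1$. Hence $v(x_i)=\{a_i\theta\}\leq a_i\theta$ for $i=2,3$, and the left side of \eqref{eq:goal} is at most $3\iota\theta$. Also $v(x_0)=\iota\theta$, so the right side equals $3\iota\theta$.
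\end{itemize}

\paragraph{Case III: $\psi\in\C[x_0,x_1]$.} As $\psi$ is irreducible, the pencil is $\psi=x_0-tx_1^\iota$. For general $t$ we have $v(\psi)\leq v(x_0)$ along each of the finitely many $\pi$-exceptional divisors. Since $A-1=A'-1+v(x_0)\geq v(x_0)$, Lemma \ref{lem:crit}(2) applies with $\lambda=1$ and $\gamma=1$.

\medskip
In every case $D$ is non-uniruled. So $X$ is solid, by Lemma \ref{lem:crit}(1).
\end{proof}

\end{document}
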